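# A short proof of the structure theorem for almost Cohen–Macaulay three-generated ideals of codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burity, Fiel, Ramos and Simis characterized the almost Cohen–Macaulay ideals of height two generated by three forms of the same degree. They are the ideals generated by the maximal minors of a "level matrix" that fix its lower block. We give a short proof in which both implications come from one matrix identity, expressing the Koszul relations in terms of the minimal syzygies. Besides linear algebra and basic facts on graded resolutions, we use only the Buchsbaum–Eisenbud exactness criterion and Macaulay's bound on the height of an ideal of maximal minors.

## 1. The theorem

Let $R=k[x_1,\dots,x_n]$ be a standard graded polynomial ring over any field, and let $\mathfrak m=(x_1,\dots,x_n)$. Write $R_t$ for the space of forms of degree $t$, so that $R_t=0$ for $t<0$. Write $I_r(M)$ for the ideal of $r\times r$ minors of a matrix $M$. As in [BFRS], a homogeneous ideal $J$ of height two is *almost Cohen–Macaulay* if it has homological dimension two, that is, if $\operatorname{pd}R/J=3$.

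The next two definitions are those of [BFRS, Setup 1.1].

*Latent data* are integers $d\ge1$, $m\ge3$, $1\le\delta_1\le\dots\le\delta_m$ and $\epsilon_1,\dots,\epsilon_{m-2}\ge1$ such that, with $e_i=\delta_{i+2}+\epsilon_i$:

- **(L1)** $e_1\le\dots\le e_{m-2}$;
- **(L2)** $\delta_1+\delta_2=d+\sum_i\epsilon_i$;
- **(L3)** $\delta_i+\delta_j\ge d+1$ for all $i<j$;
- **(L4)** $\delta_3\le d$.

A *level matrix* for these data is a matrix $\eta=\begin{bmatrix}A\\ B\end{bmatrix}$, with $A=(a_{ij})$ of size $3\times m$ and $B=(b_{ij})$ of size $(m-2)\times m$, such that:

- **(M1)** $a_{ij}\in R_{d-\delta_j}$;
- **(M2)** $b_{ij}\in R_{e_i-\delta_j}\cap\mathfrak m$;
- **(M3)** $\operatorname{ht}I_m(\eta)=2$ and $\operatorname{ht}I_{m-2}(B)=3$.

**Theorem** ([BFRS, Theorem 1.3 and Proposition 3.6]). *For an ideal $J\subset R$, the following are equivalent.*

*(i) $J$ is an almost Cohen–Macaulay ideal of height two generated by three forms of the same degree $d\ge2$.*

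*(ii) There are latent data $(d,m,\underline\delta,\underline\epsilon)$ and a level matrix $\eta$ for them such that $J$ is generated by the three maximal minors of $\eta$ that contain all rows of $B$.*

*Moreover, for any data as in (ii), the minimal graded free resolution of $R/J$ has the form*

$$
0\to\bigoplus_{i=1}^{m-2}R(-d-e_i)\xrightarrow{\ B\ }\bigoplus_{j=1}^{m}R(-d-\delta_j)\xrightarrow{\ S\ }R(-d)^3\xrightarrow{\ f^{t}\ }R. \tag{1}
$$

Here $f=(f_1,f_2,f_3)$ lists generators of $J$. Throughout, vectors are rows and matrices act on the right.

### Earlier work

The only previous proof that I know of is the one in [BFRS]; I refer to its arXiv version. The theory developed there is applied in [JMNR].

That proof first establishes the numerical conditions, using:

- a lemma of Hassanzadeh and Simis [HS] for $\epsilon_i\ge1$;
- a Hilbert series computation for (L2);
- a lemma of Simis and Tohăneanu [ST] for (L3);
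- an extension of a theorem of Dimca and Sticlaru [DS] for (L4).

It then finds $A$ by comparing the dual of (1) with the Buchsbaum–Rim resolution. Heights are controlled by computing the second compound of a skew-symmetric matrix, with the help of the Eagon–Northcott complex [BFRS, 3.7–3.9]. Exactness in the converse is quoted from Andrade and Simis [AS, Theorem D].

### What is new

The contribution of this note is the proof, which uses none of the results just listed. Consider the matrix of Koszul relations

$$
\kappa(f)=\begin{bmatrix}0&f_3&-f_2\\-f_3&0&f_1\\ f_2&-f_1&0\end{bmatrix}
$$

and the identity

$$
AS=\kappa(f). \tag{2}
$$

Given $J$, we *define* $A$ by (2). Rank–nullity then shows that the $f_i$ are maximal minors of $\eta$, up to a constant. This needs no information about the shifts, so the numerical conditions can be read off from $\eta$ afterwards. Conversely, given $\eta$, we define $S$ by determinants. Then (2) holds by inspection, and it supplies the height estimate needed for exactness.

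Two ingredients have precedents. Writing the Koszul relations in terms of minimal syzygies is a standard device. It is used to prove the bound (L4) in [DS], [El, Theorem 12] and [BFRS, Theorem 2.2], and it appears in matrix form for plane curves in [ABDM, §4]. Also, up to signs and transposition, the matrix $S$ of Section 4 is the syzygy matrix that [BFRS] obtains from [AS].

## 2. Preliminaries

We use two textbook results. The unit ideal has height $\infty$, and grade equals height in $R$.

**Exactness criterion** (Buchsbaum–Eisenbud [BE]; see [BH, Theorem 1.4.13]). A complex

$$0\to R^{m-2}\xrightarrow{B}R^m\xrightarrow{S}R^3\xrightarrow{f^t}R$$

is exact if and only if $\operatorname{ht}I_{m-2}(B)\ge3$, $\operatorname{ht}I_2(S)\ge2$ and $\operatorname{ht}I_1(f)\ge1$.

**Macaulay's bound** (see [BV, Theorem (2.1)]). If $M$ is an $r\times s$ matrix with entries in $\mathfrak m$ and $1\le r\le s$, then $\operatorname{ht}I_r(M)\le s-r+1$.

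For a prime $\mathfrak p$, linear algebra *modulo $\mathfrak p$* means linear algebra over the fraction field of $R/\mathfrak p$. Thus $M$ has rank at least $r$ modulo $\mathfrak p$ exactly when $I_r(M)\not\subseteq\mathfrak p$.

Note that $f\,\kappa(f)=0$ and $\kappa(f)f^t=0$, and that the principal $2\times2$ minors of $\kappa(f)$ are $f_1^2,f_2^2,f_3^2$.

Let $\eta=\begin{bmatrix}A\\ B\end{bmatrix}$ be any matrix with blocks of sizes $3\times m$ and $(m-2)\times m$. Let $p_i$ be $(-1)^{i+1}$ times the minor obtained by deleting row $i$, and put $p=(p_1,\dots,p_{m+1})$. The minors containing all rows of $B$ are $p_1,p_2,p_3$. Expanding a determinant with a repeated column gives $p\,\eta=0$, that is,

$$
(p_1,p_2,p_3)A+(p_4,\dots,p_{m+1})B=0. \tag{3}
$$

**Lemma.** *Suppose that $\operatorname{ht}I_{m-2}(B)\ge3$. Then the ideal $(p_1,p_2,p_3)$ has height two if and only if $I_m(\eta)$ does.*

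*Proof.* Let $\mathfrak p$ be a prime of height at most two. The rows of $B$ are linearly independent modulo $\mathfrak p$. So if $p_1,p_2,p_3\in\mathfrak p$, then (3) gives $p_4,\dots,p_{m+1}\in\mathfrak p$. Hence the two ideals lie in the same primes of height at most two. ∎

**Degrees.** Suppose that (M1) and (M2) hold for some integers $d,\delta_j,e_i$, and put $\epsilon_i=e_i-\delta_{i+2}$. Give the rows of $\eta$ the weights $d,d,d,e_1,\dots,e_{m-2}$ and the columns the weights $\delta_1,\dots,\delta_m$. Every minor is homogeneous, and its degree is the sum of its row weights minus the sum of its column weights. In particular,

$$
p_1,p_2,p_3\in R_D,\qquad D=2d+\sum_i e_i-\sum_j\delta_j=2d+\sum_i\epsilon_i-\delta_1-\delta_2. \tag{4}
$$

So (L2) says exactly that $D=d$.

## 3. Proof of (i) ⇒ (ii)

Let $f_1,f_2,f_3\in R_d$ generate $J$. They are minimal generators, since otherwise $J$ would be a complete intersection and $\operatorname{pd}R/J$ would be $2$. The alternating sum of the Betti numbers of $R/J$ is zero, so its minimal graded free resolution has the form (1) with $m\ge3$.

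Order the shifts so that $\delta_1\le\dots\le\delta_m$ and (L1) holds, and put $\epsilon_i=e_i-\delta_{i+2}$. Minimality gives $\delta_1\ge1$ and (M2). The exactness criterion and Macaulay's bound give $\operatorname{ht}I_{m-2}(B)=3$.

**Step 1: the matrix.** The rows of $\kappa(f)$ are syzygies of $f$ with entries of degree $d$. They are therefore homogeneous combinations of the rows of $S$. In other words, $AS=\kappa(f)$ for some $A$ satisfying (M1). Put $\eta=\begin{bmatrix}A\\ B\end{bmatrix}$.

Since $(fA)S=f\kappa(f)=0$, exactness of (1) gives $fA=-gB$ for some $g\in R^{m-2}$. Thus

$$(f,g)\,\eta=0.$$

**Step 2: its minors.** Let $\mathfrak p$ be a prime of height at most one. It contains neither $J$ nor $I_{m-2}(B)$. Work modulo $\mathfrak p$, and restrict the map $v\mapsto vS$ to the row space of $\eta$. Its kernel contains the $m-2$ independent rows of $B$. Its image contains the rows of $\kappa(f)$, which has rank two. By rank–nullity, $\eta$ has rank $m$ modulo $\mathfrak p$.

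Taking $\mathfrak p=0$, we see that the left kernel of $\eta$ over the fraction field of $R$ is a line. This line contains both $p$ and $(f,g)$. Taking $\mathfrak p$ of height one, we see that the entries of $p$ have no common irreducible factor. Neither do the entries of $(f,g)$, because $\operatorname{ht}J=2$. By unique factorization, $p=c\,(f,g)$ for some $c\in k^\times$. Therefore

$$J=(p_1,p_2,p_3).$$

The Lemma now gives $\operatorname{ht}I_m(\eta)=2$, so (M3) holds.

**Step 3: the numerical conditions.**

*Positivity of $\epsilon_i$.* Suppose that $e_i\le\delta_{i+2}$. By (M2) and the ordering of the shifts, the first $i$ rows of $B$ have the form $[\,B'\ \ 0\,]$ with $B'$ of size $i\times(i+1)$. Laplace expansion along these rows gives $I_{m-2}(B)\subseteq I_i(B')$. The first ideal has height three, while the second has height at most two by Macaulay's bound. This contradiction shows that $\epsilon_i\ge1$.

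*(L2) and (L3).* Since $p_1=cf_1$ is nonzero of degree $d$, formula (4) gives (L2). Hence $\delta_i+\delta_j\ge\delta_1+\delta_2\ge d+1$ for $i<j$.

*(L4).* Suppose that $\delta_3>d$. By (M1), the last $m-2$ columns of $A$ are zero. Then $p_1,p_2,p_3$ are block triangular determinants, and each is a multiple of the determinant of the last $m-2$ columns of $B$. That determinant lies in $\mathfrak m$. So $J$ lies in a proper principal ideal, contradicting $\operatorname{ht}J=2$.

Thus $(d,m,\underline\delta,\underline\epsilon)$ are latent data and $\eta$ is a level matrix for them. ∎

## 4. Proof of (ii) ⇒ (i) and of the resolution

Let $\eta$ be a level matrix and put $f=(p_1,p_2,p_3)$, so that the entries of $f$ generate $J$. By the Lemma, $\operatorname{ht}J=2$. By (4) and (L2), each $f_i$ lies in $R_d$.

Let $a_1,a_2,a_3$ be the rows of $A$. Define an alternating bilinear form on $R^m$, and an $m\times3$ matrix $S$, by

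$$
\langle u,v\rangle=\det\begin{bmatrix}u\\ v\\ B\end{bmatrix},
\qquad
vS=\bigl(\langle v,a_1\rangle,\langle v,a_2\rangle,\langle v,a_3\rangle\bigr).
$$

The form vanishes when either argument is a combination of rows of $B$. Hence $BS=0$. By (3), $fA$ is such a combination, so $vSf^t=\langle v,fA\rangle=0$ for all $v$. Thus $B$, $S$ and $f^t$ form a complex.

By definition,

$$f_1=\langle a_2,a_3\rangle,\qquad f_2=\langle a_3,a_1\rangle,\qquad f_3=\langle a_1,a_2\rangle,$$

which says that $AS=\kappa(f)$. Consequently

$$I_2(S)\supseteq I_2(AS)\supseteq(f_1^2,f_2^2,f_3^2),$$

and $\operatorname{ht}I_2(S)\ge2$. Since also $\operatorname{ht}I_{m-2}(B)=3$ and $J\ne0$, the exactness criterion shows that the complex resolves $R/J$.

Each entry in row $j$ of $S$ is, up to sign, a minor of $\eta$ that uses one row of $A$, all rows of $B$, and all columns but the $j$th. Its degree is therefore

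$$d+\sum_i e_i-\sum_{l\ne j}\delta_l=(D-d)+\delta_j=\delta_j\ge1.$$

So the resolution is graded with the shifts in (1), and all its matrices have entries in $\mathfrak m$. It is therefore minimal. Since $m\ge3$, we get $\operatorname{pd}R/J=3$.

Finally, $d\ge2$, because an ideal of height two generated by linear forms has $\operatorname{pd}R/J=2$. ∎

## 5. An example

Let $f=(x^2,y^2,xz)$ in $k[x,y,z]$. The minimal resolution has

$$
S=\begin{bmatrix}z&0&-x\\ y^2&-x^2&0\\ 0&xz&-y^2\end{bmatrix},
\qquad B=\begin{bmatrix}y^2&-z&-x\end{bmatrix}.
$$

If $s_1,s_2,s_3$ are the rows of $S$, then the rows of $\kappa(f)$ are $s_3$, $-xs_1$ and $s_2$. Step 1 gives

$$
\eta=\begin{bmatrix}0&0&1\\-x&0&0\\0&1&0\\ y^2&-z&-x\end{bmatrix},
\qquad p=(x^2,\ y^2,\ xz,\ x).
$$

This is a level matrix for $d=2$, $m=3$, $\underline\delta=(1,2,2)$ and $\epsilon_1=1$.

## References

**[ABDM]** A. V. Andrade, V. Beorchia, A. Dimca and R. M. Miró-Roig, *Quasi-homogeneous singularities of projective hypersurfaces and Jacobian syzygies*, arXiv:2502.06290.

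**[AS]** J. F. Andrade and A. Simis, *On ideals of minors fixing a submatrix*, J. Algebra 102 (1986).

**[BE]** D. A. Buchsbaum and D. Eisenbud, *What makes a complex exact?*, J. Algebra 25 (1973), 259–268.

**[BFRS]** R. Burity, T. Fiel, Z. Ramos and A. Simis, *The structure of almost Cohen–Macaulay 3-generated ideals of codimension 2 in terms of matrix theory*, arXiv:2603.19175 (2026); J. Algebra 713 (2027), 491–514.

**[BH]** W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

**[BV]** W. Bruns and U. Vetter, *Determinantal Rings*, Lecture Notes in Mathematics 1327, Springer, 1988.

**[DS]** A. Dimca and G. Sticlaru, *Plane curves with three syzygies, minimal Tjurina curves, and nearly cuspidal curves*, Geom. Dedicata 207 (2020), 29–49.

**[El]** Ph. Ellia, *Quasi-complete intersections in $\mathbb P^2$ and syzygies*, arXiv:1902.05472.

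**[HS]** S. H. Hassanzadeh and A. Simis, *Plane Cremona maps: saturation and regularity of the base ideal*, J. Algebra 371 (2012), 620–652.

**[JMNR]** M. Jardim, F. Monteiro, A. Nasrollah Nejad and Z. Ramos, *Numerical invariants for three-generated ideals*, arXiv:2609.12253.

**[ST]** A. Simis and Ş. O. Tohăneanu, *Homology of homogeneous divisors*, Israel J. Math. 200 (2014), 449–487.
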